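\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Embeddability and non-embeddability into spheres for compact real algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The spheres $\Sp^{2N-1}\subset\C^N$ are the simplest strongly pseudoconvex hypersurfaces, and one would like to know which other hypersurfaces can be placed inside them. Throughout, $n\ge2$. We say that a real hypersurface $M\subset\C^n$ \emph{embeds into a sphere} if, for some $N$, a holomorphic embedding of a neighborhood of $M$ into $\C^N$ sends $M$ into $\Sp^{2N-1}$. A \emph{piece} of $M$ is a nonempty connected open subset, and a holomorphic map on a piece is defined on a connected neighborhood of it.

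Lempert [Le] embedded strongly pseudoconvex domains with real-analytic boundary into the ball of a Hilbert space. With a target of finite dimension, most real-analytic hypersurfaces do not embed (Forstneri\v c [For], Faran [Fa]). Real algebraic hypersurfaces are more delicate, since the Levi nondegenerate ones always embed into hyperquadrics (Webster [We]). Following work of Huang and Zaitsev [HZ], Huang, Li and Xiao [HLX] studied the compact strongly pseudoconvex hypersurfaces $M_\e=\{\rho_\e=0\}\subset\C^2$, where
\begin{equation}\label{Me}
\rho_\e=\varepsilon_0(|z|^8+c\re|z|^2z^6)+|w|^2+|z|^{10}+\e|z|^2-1,
\end{equation}
$0<\e<1$, $2<c<\frac{16}{7}$, and $\varepsilon_0>0$ is small. They proved that no piece of $M_\e$ has a nonconstant holomorphic map into $\Sp^{2N-1}$ once $\e<\e(N)$. Huang and Xiao [HX] then removed the dependence on $N$: for sufficiently small $\e$ there is no such map into any sphere. Their obstruction is a Segre variety of a point of $M_\e$ that meets $M_\e$ again. Thus not every compact strongly pseudoconvex algebraic hypersurface embeds, and the problem becomes the following.

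\medskip
{\bf Question}: {\it Which compact strongly pseudoconvex real algebraic hypersurfaces embed into a sphere?}
\medskip

We first settle the family (\ref{Me}) for the whole range of its parameters.

\begin{theorem}\label{th1}
Let $k\ge2$, let $a_1,\dots,a_{k-1}$ and $b\ne0$ be real, and put
$$\rho=\|w\|^2+\sum_{j=1}^{k-1}a_j|z|^{2j}+b\re(z^k\ov z)-1,\qquad (z,w)\in\C\times\C^{n-1}.$$
Assume that the component of $\{\rho<0\}$ containing $0$ is bounded. Then every holomorphic map from a strongly pseudoconvex piece of $\{\rho=0\}$ into a sphere is constant. In particular, this holds for $M_\e$ for all $0<\e<1$.
\end{theorem}

For $\e\ge16\varepsilon_0$ the obstruction of [HX] is absent (Remark \ref{rem}); the one we use lies at infinity. Taking $k=3$, $a_1=1$ and $0<b<a_2\ll1$ gives strongly convex quartics, arbitrarily close to the sphere, that embed into no sphere. In fact, non-embeddability is the rule in every degree above two.

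\begin{theorem}\label{th2}
Let $d\ge3$. For all real polynomials $\rho$ of degree $d$ on $\C^n$ outside a proper real algebraic subset, every holomorphic map from a strongly pseudoconvex piece of $\{\rho=0\}$ into a sphere is constant.
\end{theorem}

The bound $d\ge3$ is sharp. Indeed, after a linear change of coordinates an ellipsoid has an equation $\|Z\|^2+\re g(Z)=0$ with $g$ holomorphic, so $(Z,g)$ embeds it into the Heisenberg model of $\Sp^{2n+1}$. The closest earlier result is that of Kossovskiy and Xiao [KX]. They allow hyperquadrics of any signature as targets, but the target dimension is fixed and the degree must be large in terms of it.

Our main result goes in the opposite direction. A real polynomial is a Hermitian form in finitely many holomorphic polynomials. So, as in [We], its zero set is cut out by a hyperquadric on a projective variety $X$, which also records the behavior at infinity. A \emph{secant} of $X$ is a line through two distinct points of $X$. A \emph{tangent} is a line through a point $p\in X$ in a direction of the Zariski tangent space $T_pX$.

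\begin{theorem}\label{th3}
Let $X\subset\PP^m$ be an irreducible projective variety of dimension at least two, possibly singular. Let $H$ be a Hermitian form on $\C^{m+1}$ such that $\Sigma=\{x\in X:H(x,x)=0\}$ is nonempty. The following are equivalent.
\begin{itemize}
\item[(a)] The hyperquadric $\{H(x,x)=0\}$ contains no secant and no tangent of $X$.
\item[(b)] There are an affine Zariski open set $V\subset X$ containing $\Sigma$ and a closed algebraic embedding $F:V\to\C^N$ such that $\langle F(x),F(y)\rangle-1$ is locally divisible by $H(x,y)$, as a holomorphic function of $(x,\ov y)$ with $x,y\in V$. In particular, $F(\Sigma)\subset\Sp^{2N-1}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Let $\rho(Z,\ov Z)$ be an irreducible real polynomial of degree $d$ in $Z$ whose part of bidegree $(d,d)$ is positive on $\C^n\setminus\{0\}$. Suppose that $d\rho\ne0$ on $M=\{\rho=0\}$ and that $M$ is strongly pseudoconvex. Then $M$ embeds into a sphere by a rational map if and only if $\rho(p,\ov q)\ne0$ for all distinct $p,q\in M$.
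\end{corollary}

For a generic equation of any given bidegree we obtain a complete answer to the Question, both local and global, with no assumption on the map.

\begin{theorem}\label{th4}
Let $d\ge1$. For all real forms $\rho$ of bidegree $(d,d)$ on $\C^{n+1}$ outside a proper real algebraic subset, $\Sigma=\{\rho=0\}\subset\PP^n$ is empty or a smooth hypersurface, and in the second case the following are equivalent.
\begin{itemize}
\item[(i)] Some strongly pseudoconvex piece of $\Sigma$ has a nonconstant holomorphic map into a sphere.
\item[(ii)] $\Sigma$ embeds into a sphere by a rational map.
\item[(iii)] $\rho(p,\ov q)\ne0$ for all distinct $p,q\in\Sigma$.
\end{itemize}
\end{theorem}

Condition (a) is open in $H$, since the secants and tangents form a compact set of lines. Hence the zero sets of all forms close to $(\|Z\|^2-|Z_0|^2)(\|Z\|^2+2|Z_0|^2)^{d-1}$ embed. This is consistent with Theorem \ref{th2}, because polynomials of total degree $d$ are very special among those of bidegree $(d,d)$.

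We do not give a criterion that covers every non-generic equation. Our last theorem shows that such a criterion cannot be semialgebraic in the coefficients, as (a) and (iii) are. It also shows that the embedding dimension is unbounded even among the embeddable hypersurfaces of one fixed degree.

\begin{theorem}\label{th5}
There are compact strongly pseudoconvex hypersurfaces $Y_\theta\subset\C^2$, $0<\theta<\pi$, each open and closed in the zero set of a polynomial of degree $8$ with coefficients affine in $\cos\theta$, with the following properties.
\begin{itemize}
\item[(a)] If $\theta/\pi$ is irrational, every holomorphic map from a piece of $Y_\theta$ into a sphere is constant.
\item[(b)] If $e^{i\theta}$ has finite order $m$, then $Y_\theta$ embeds into $\Sp^{4m+1}$. A piece of $Y_\theta$ has a nonconstant holomorphic map into $\Sp^{2N-1}$ only if $N>\sqrt{m/8}$.
\end{itemize}
\end{theorem}

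The negative results use Huang's algebraicity theorem [Hu] and a general form of the monodromy argument of [HZ] and [HLX]. Theorem \ref{th3} rests on a theorem about Hermitian sums of squares, Proposition \ref{pos}. Putinar and Scheiderer [PS1], [PS2] found the two-point obstruction to such representations and its infinitesimal version, and related the problem to commuting operators. Condition (a) is a projective form of their necessary condition (G); the new point is its sufficiency. The proof combines their operator-theoretic point of view with Quillen's theorem [Q] and a complex Laplace integral of the kind used by Berezin [Be] and Sj\"ostrand [Sj].

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We begin with notation. For $U\subset\C^n$ put $U^*=\{\ov Z:Z\in U\}$. For a real polynomial $\rho(Z,\ov Z)$, let $\cM=\{(Z,\zeta):\rho(Z,\zeta)=0\}$ be the complexification of its zero set, and let $Q_p=\{Z:\rho(Z,\ov p)=0\}$ be the Segre variety of $p$. On $\C^{N+1}$ we use the form $[a,b]=\sum_{j=1}^Na_j\ov b_j-a_0\ov b_0$, which has the following property:
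\begin{equation}\label{lor}
\text{if $a\ne0$, $[a,a]\le0$ and $[a,b]=0$, then $[b,b]>0$ or $b\in\C a$.}
\end{equation}
A rational map is always written in lowest terms as $F=(P_1,\dots,P_N)/P_0$, and we set
$$P=(P_0,\dots,P_N),\qquad R(Z,\ov W)=[P(Z),P(W)].$$

\begin{definition}
A real polynomial $\rho$ is \emph{admissible} if $\rho(\cdot,\ov p)$ is irreducible for generic $p\in\C^n$, and if the following hold for each irreducible algebraic hypersurface $S\subset\C^n$: the polynomial $\rho(\cdot,\ov p)$ is nonzero and squarefree for generic $p\in S$, and the polynomials $\rho(\cdot,\ov p)$, $p\in S$, are not all scalar multiples of a single one.
\end{definition}

An admissible $\rho(Z,\zeta)$ is irreducible. Otherwise it would have a nonconstant factor depending only on $\zeta$, and $\rho(\cdot,\ov p)$ would vanish identically for $p$ in a hypersurface.

\begin{lemma}\label{rat}
Let $\rho$ be admissible, and let $F$ be a holomorphic map from a strongly pseudoconvex piece $M$ of $\{\rho=0\}$ into a sphere. Then $F$ is rational and $\rho$ divides $R$.
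\end{lemma}

\begin{proof}
By [Hu], a holomorphic map between pieces of strongly pseudoconvex real algebraic hypersurfaces, in complex dimensions at least two, is algebraic. So there is an algebraic hypersurface $S$ such that $F$ continues along every path in $\Omega=\C^n\setminus S$. Let $\cM^\circ$ be the smooth part of $\cM\cap(\Omega\times\Omega^*)$, which is connected. Take $p_0\in M$ with $(p_0,\ov p_0)\in\cM^\circ$. Put $G=\pi_1(\Omega,p_0)$ and $G^*=\pi_1(\Omega^*,\ov p_0)$, and let $\Gamma$ be the image of $\pi_1(\cM^\circ)$ in $G\times G^*$. We claim that $\Gamma=G\times G^*$.

Over a Zariski open subset of $\Omega$, the projection $\cM^\circ\to\Omega$ is a locally trivial fibration with irreducible, hence connected, fibers. So $\Gamma$ projects onto $G$. It follows that $G_0=\{g:(g,1)\in\Gamma\}$ is normal in $G$.

Let $S'$ be a component of $S$. Up to scalars, only finitely many squarefree polynomials have their zero set in $S$. By admissibility there is thus a smooth point $p$ of $S$, lying on $S'$, such that $\rho(\cdot,\ov p)$ is squarefree and $Q_p\not\subset S$. Hence there is $\zeta_0\notin S^*$ with $\rho(p,\zeta_0)=0$ and $\partial_\zeta\rho(p,\zeta_0)\ne0$. The implicit function theorem gives a holomorphic solution $\zeta(Z)$ of $\rho(Z,\zeta)=0$ near $p$, with values in a small ball in $\Omega^*$. It lifts a small loop around $S'$ to a loop in $\cM^\circ$ whose second projection is null-homotopic. Therefore $G_0$ contains a meridian of each component of $S$. These meridians normally generate $G$, so $G_0=G$. The claim follows by symmetry.

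Now continue the identity $F(Z)\cdot\ov F(\zeta)=1$ along loops in $\cM^\circ$. By the claim, any two branches $F_1,F_2$ of $F$ at $p_0$ satisfy $\langle F_i(p),F_j(p)\rangle=1$ for $i,j\in\{1,2\}$ and $p\in M$ near $p_0$. Thus $\|F_1-F_2\|^2=0$ on $M$, and $F_1=F_2$. A single-valued algebraic map is rational. Finally, $R$ vanishes on an open subset of the irreducible variety $\cM$, so $\rho$ divides $R$.
\end{proof}

The next lemma is related to Chiappari's extension theorem [Ch], but needs no smoothness or pseudoconvexity.

\begin{lemma}\label{reg}
Let $F$ be a nonconstant rational map such that $\rho$ divides $R$. Suppose that $\rho(\cdot,\ov p)\not\equiv0$ for each $p$ in $\Sigma=\{\rho=0\}$.
\begin{itemize}
\item[(i)] $P_0$ has no zero on $\Sigma$. If $p,q\in\Sigma$ and $\rho(p,\ov q)=0$, then $F(p)=F(q)$.
\item[(ii)] If $D$ is a bounded component of $\{\rho<0\}$, then $P_0$ has no zero on $\ov D$, and $\|F\|<1$ on $D$.
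\end{itemize}
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$. Let $(p,a)$ and $(p,b)$ lie in the closure of the graph of the rational map $\C^n\dashrightarrow\PP^N$ given by $P$. This closure is irreducible. So there are holomorphic discs $\alpha,\beta$ centered at $p$, which avoid $Q_p\cup\{P=0\}$ away from their centers, and along which the map tends to $a$ and $b$ respectively. The holomorphic function $\rho(\alpha(t),\ov{\beta(\ov s)})$ vanishes at $(0,0)$ and nowhere else on the axes. It therefore has zeros $(t,s)\to(0,0)$ with $ts\ne0$. At these zeros $[P(\alpha(t)),P(\beta(\ov s))]=0$, and in the limit $[a,b]=0$.

This applies also when $a=b$. By (\ref{lor}), the fiber over $p$ is a single null point, whose coordinate $a_0$ is necessarily nonzero. So $F$ is bounded near $p$. Since the $P_j$ have no common factor, $P_0(p)\ne0$. If $p,q\in\Sigma$ and $\rho(p,\ov q)=0$, then $F(p)$ and $F(q)$ are unit vectors with inner product $1$, so they are equal. This proves (i).

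Each component of $\{P_0=0\}$ is connected and unbounded, and misses $\partial D$ by (i). Hence it misses $\ov D$, and (ii) follows from the maximum principle.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
Write $\rho=\|w\|^2+r(z,\ov z)$. We first check admissibility. For $p=(z_p,w_p)$, the polynomial $\rho(\cdot,\ov p)$ has constant term $-1$, and its coefficients of $w$ and $z^k$ determine $p$. It is irreducible if $w_p\ne0$. It is squarefree if $w_p=0$ and $z_p$ is generic, because $r(u/s,s^k)$ is a polynomial of degree $k$ in $u$ that tends to $\frac b2u^k-1$ as $s\to0$.

Suppose that $F$ is a nonconstant map as in the theorem. By Lemmas \ref{rat} and \ref{reg}, it is rational and $[P(0),P(0)]<0$. Write $P(z,0)=\sum_{j=0}^ec_jz^j$ with $c_e\ne0$. Then
$$\sum_{i,j}[c_i,c_j]z^i\xi^j=r(z,\xi)A(z,\xi),$$
where $A\ne0$ has degree at most $e-k$ in each variable. The coefficient of $\xi^k$ in $r$ is $\frac b2z$. Comparing coefficients of $\xi^e$ gives
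$$\sum_i[c_i,c_e]z^i=\tfrac b2\,z\,A_{e-k}(z),$$
where $A_{e-k}$ is the coefficient of $\xi^{e-k}$ in $A$. The right side vanishes at $0$ and has degree at most $e-k+1<e$. Hence $[c_0,c_e]=[c_e,c_e]=0$. Since $[c_0,c_0]<0$ and $c_e\neq0$, this contradicts (\ref{lor}). The family (\ref{Me}) is a special case with $k=7$ and $b=c\varepsilon_0$.
\end{proof}

For a polynomial $\rho$ of total degree $d$, let $\rho_d$ be its homogeneous part of degree $d$. For $v\in\C^n$ put $f_v(\lambda)=\rho_d(\lambda v,\ov v)$.

\begin{lemma}\label{roots}
Suppose that $d\ge3$, that $\rho$ divides $R$, that $R(v,\ov v)\ne0$, and that $f_v$ has $d$ distinct nonzero roots. Then the quotient of two different roots of $f_v$ is a root of unity, for some choice of the two roots.
\end{lemma}

\begin{proof}
Write $P(tv)=\sum_{i=0}^eb_it^{e-i}$ with $b_0\ne0$. Then
\begin{equation}\label{line}
0\not\equiv\sum_{i,j}[b_i,b_j]t^{e-i}\tau^{e-j}=\rho(tv,\tau\ov v)A(t,\tau).
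\end{equation}
The first factor on the right has total degree $d$, and degree $d$ in each variable. So $A$ has degree at most $e-d$ in each variable, the product has total degree less than $2e$, and $[b_0,b_0]=0$.

Let $\nu$ be the least $i$ with $b_i\notin\C b_0$; it exists by (\ref{line}). Let $\mu\in[\nu,\infty]$ be the least $i$ with $[b_i,b_0]\ne0$. If $[b_i,b_j]\ne0$, then $i\ge\mu$, or $j\ge\mu$, or $i,j\ge\nu$. If $\nu<\mu$, then $[b_\nu,b_\nu]>0$ by (\ref{lor}). So, with $\kappa=\min(\mu,2\nu)$, the leading homogeneous part of (\ref{line}) is
$$(t\tau)^e\big(\alpha t^{-\kappa}+\beta(t\tau)^{-\kappa/2}+\ov\alpha\tau^{-\kappa}\big),$$
where $(\alpha,\beta)\ne(0,0)$, and $\beta=0$ if $\kappa$ is odd. It is divisible by $\rho_d(tv,\tau\ov v)$. Thus every root of $f_v$ satisfies $\alpha+\beta\lambda^{\kappa/2}+\ov\alpha\lambda^\kappa=0$. Hence $\lambda^\kappa$ takes at most two values on the $d\ge3$ roots.
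\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Let $e_1,e_2$ be the first two coordinate vectors. We impose three conditions.
\begin{itemize}
\item[(1)] $\rho(\cdot,0)$ is irreducible of degree $d$, and $\rho_d(\cdot,0)$ is squarefree.
\item[(2)] The part of $\rho(Z,\zeta)$ of bidegree $(d-1,1)$ is injective as a linear map from $\zeta$ to forms in $Z$.
\item[(3)] Each of $f_{e_1},f_{e_2}$ has $d$ distinct nonzero roots, and no quotient of two different roots of $f_{e_1}$ is a quotient of two roots of $f_{e_2}$.
\end{itemize}
Each holds on a nonempty Zariski open set of complex polynomials $\rho(Z,\zeta)$ of degree at most $d$. The real polynomials are a real form of this space, so (1)--(3) hold outside a proper real algebraic subset of them.

All the polynomials $\rho(\cdot,\ov p)$ have the leading form $\rho_d(\cdot,0)$. By (1) they are all squarefree, and generically irreducible. By (2) no two of them are proportional. So $\rho$ is admissible.

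If there is a nonconstant map, then $\rho$ divides $R\not\equiv0$ by Lemma \ref{rat}, and Lemma \ref{roots} applies to a dense open set of $v$. This set is covered by the countably many real algebraic sets
$$\{v:\operatorname{Res}_\lambda(f_v(\lambda),f_v(\omega\lambda))=0\},\qquad \omega\ne1\text{ a root of unity}.$$
By Baire's theorem one of them is all of $\C^n$. It then contains both $e_1$ and $e_2$, which contradicts (3).
\end{proof}

\section{Proof of Theorem \ref{th3}}

We first prove an affine statement, in four lemmas, and then show that (a) supplies its hypotheses.

Let $V\subset\C^r$ be an algebraic set whose ideal is generated by $h_1,\dots,h_s$, and let $\rho$ be a real polynomial on $\C^r$. Put
$$K=\{x\in V:\rho\le0\},\qquad\Sigma=\{x\in V:\rho=0\},\qquad\Delta=\{(p,\ov p):p\in\Sigma\}.$$
Let $J$ be the ideal of $\C[x,\ov x]$ generated by $\rho$, the $h_i$ and the $\ov h_i$.

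\begin{proposition}\label{pos}
Assume that $\Sigma\neq\emptyset$ and that:
\begin{itemize}
\item[(1)] $K$ is compact and polynomially convex;
\item[(2)] if $x,y\in K$ and $\rho(x,\ov y)=0$, then $x=y$;
\item[(3)] at each $p\in\Sigma$, the complex Hessian of $\rho$ is positive definite on $T_pV\cap\ker\partial\rho$;
\item[(4)] for some $e\ge1$, $J$ contains a real polynomial $G$, of degree at most $e$ in $x$ and in $\ov x$, whose part of bidegree $(e,e)$ is positive on $\C^r\setminus\{0\}$.
\end{itemize}
Then every real polynomial that is positive on $\Sigma$ is congruent modulo $J$ to a finite sum $\sum|f_j|^2$ with $f_j\in\C[x]$.
\end{proposition}

Let $\cC$ be the convex cone of real polynomials congruent modulo $J$ to such a sum. It is closed under multiplication.

\begin{lemma}\label{unit}
There is $l\ge1$ such that $u=\sum_{|\alpha|<l}|x^\alpha|^2$ has the following properties. For each $f\in\C[x]$ there is $C>0$ with $(C-|f|^2)u\in\cC$. For each real polynomial $\varphi$ there is $C>0$ with $Cu\pm\varphi\in\cC$.
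\end{lemma}

\begin{proof}
We use Quillen's theorem ([Q], see also [CD]): if a real form of bidegree $(e,e)$ is positive away from $0$, then its product with $\|x\|^{2j}$ has a positive definite coefficient matrix for large $j$. Put $l=e+j$. The coefficient matrix of $\|x\|^{2j}G$ is indexed by the monomials of degree at most $l$, and its block of degree $l$ is positive definite. So $C'u+\|x\|^{2j}G$ has a positive definite matrix for large $C'$. A multiple of this matrix dominates the matrix of $\|x\|^2u$. Since $G\in J$, we get $(C-\|x\|^2)u\in\cC$ for some $C$.

Thus the first property holds for the coordinates. It passes to sums and products, because $|f+g|^2=2|f|^2+2|g|^2-|f-g|^2$ and
$$C_1C_2-|fg|^2=C_2(C_1-|f|^2)+|f|^2(C_2-|g|^2).$$
As $u-1\in\cC$, it implies $Cu-|f|^2\in\cC$. Every real polynomial is a difference of two sums $\sum|f_j|^2$, so the second property follows.
\end{proof}

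Let $\Lambda$ be a nonzero linear functional on the real polynomials with $\Lambda\ge0$ on $\cC$, extended complex linearly. Then $\Lambda$ vanishes on $J$, and $\Lambda(u)>0$ by Lemma \ref{unit}.

\begin{lemma}\label{cont}
For every open polynomial polyhedron $U\supset K$, the functional $\Lambda$ extends continuously to $\cO(U\times U^*)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the Hilbert space obtained from $\C[x]$ and the semidefinite product $(f,g)=\Lambda(uf\ov g)$. By Lemma \ref{unit}, multiplication by the coordinates defines a commuting tuple $T$ of bounded operators on $\mathcal H$. If $g=\sum g_{\alpha\beta}x^\alpha\ov x^\beta\in J$, then
$$\sum g_{\alpha\beta}(T^\alpha f,T^\beta f)=\Lambda(ug|f|^2)=0\qquad(f\in\C[x]).$$
By continuity the left side vanishes for all $f\in\mathcal H$. Applying this to approximate eigenvectors shows that the joint approximate point spectrum $\sigma_{ap}(T)$ lies in $\Sigma$.

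For polynomials $f$ one has $\sigma_{ap}(f(T))=f(\sigma_{ap}(T))$, by [ChD]. The boundary of the spectrum of an operator lies in its approximate point spectrum. So the spectral radius of $f(T)$ is at most $\max_\Sigma|f|$. By (1), the joint spectrum of $T$ in the unital Banach algebra it generates lies in $K$. The holomorphic functional calculus now gives a compact $L\subset U$ with $\|f(T)\|\le C\sup_L|f|$. Since $\Lambda(|f|^2)\le(f,f)$, the Cauchy--Schwarz inequality yields
$$|\Lambda(f\ov g)|\le C'\sup_L|f|\,\sup_L|g|\qquad(f,g\in\C[x]).$$
Polynomials are dense in $\cO(U)$, and $\cO(U\times U^*)$ is the completed projective tensor product of $\cO(U)$ and $\cO(U^*)$. The lemma follows.
\end{proof}

For a holomorphic function $\Psi(x,\xi)$, write $\Psi''=(\partial^2\Psi/\partial x_i\partial\xi_j)$ and
$$\Phi_\Psi(x,\xi;y,\eta)=\Psi(x,\xi)+\Psi(y,\eta)-\Psi(x,\eta)-\Psi(y,\xi).$$
On a product of balls we have
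\begin{equation}\label{dia}
\Phi_\Psi=(y-x)^TA\,(\eta-\xi),\quad A=\int_0^1\!\!\int_0^1\Psi''\big(x+s(y-x),\xi+s'(\eta-\xi)\big)\,ds\,ds'.
\end{equation}
In particular, if $\Psi(x,\ov x)$ is real and strictly plurisubharmonic at $p$, then $\Phi_\Psi(x,\ov x;y,\ov y)>0$ for distinct $x,y$ near $p$.

\begin{lemma}\label{phase}
There are a neighborhood $U_0$ of $K$ and $\Psi\in J\cdot\cO(U_0\times U_0^*)$, with $\Psi(x,\ov x)$ real, such that for all $y$ in a neighborhood of $\Sigma$ in $\C^r$,
\begin{equation}\label{ph}
\Psi''(y,\ov y)>0,\qquad\Phi_\Psi(p,\ov p;y,\ov y)>0\quad\text{for all }p\in\Sigma\setminus\{y\}.
\end{equation}
\end{lemma}

\begin{proof}
By (3) and compactness, $\Psi_0=\rho+C_1(\rho^2+\sum|h_i|^2)$ is strictly plurisubharmonic along $\Sigma$ for large $C_1$. For $x,y\in K$ near a point of $\Sigma$, (\ref{dia}) gives
$$2\re\Psi_0(x,\ov y)\le\Psi_0(x,\ov x)+\Psi_0(y,\ov y)\le0,$$
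and hence $\re\rho(x,\ov y)\le C_1|\rho(x,\ov y)|^2$. By (2), $|\rho|$ is bounded below on $K\times K^*$ outside any neighborhood of $\Delta$. So there is $C>C_1$ with $\re\rho<C|\rho|^2$ on $(K\times K^*)\setminus\Delta$. Then $1-C\rho$ has no zero on $K\times K^*$, and we set
$$\Psi(x,\xi)=\frac{\rho(x,\xi)}{1-C\rho(x,\xi)}+C_1\sum h_i(x)\ov h_i(\xi).$$
On $\Delta$ we have $\Psi=0$ and $\Psi''\ge\Psi_0''>0$. At $(p,\ov q)$, for distinct $p,q\in\Sigma$, we have $\re\Psi=(\re\rho-C|\rho|^2)/|1-C\rho|^2<0$. This gives (\ref{ph}) for $y\in\Sigma$. It persists for $y$ near $\Sigma$: by (\ref{dia}) when $|y-p|$ is small, and by compactness otherwise.
\end{proof}

Let $\varphi$ be a real polynomial positive on $\Sigma$. Choose an open set $\Omega$ with $\Sigma\subset\Omega\Subset U_0$ such that $\varphi>0$ and (\ref{ph}) hold on $\ov\Omega$. For $t>0$ define $\varphi_t\in\cO(U_0\times U_0^*)$ by
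$$\varphi_t(x,\xi)=\Big(\frac t\pi\Big)^r\int_\Omega e^{-t\Phi_\Psi(x,\xi;y,\ov y)}\,(\varphi\det\Psi'')(y,\ov y)\,dy,$$
where $dy$ is Lebesgue measure on $\C^r$.

\begin{lemma}\label{lap}
As $t\to\infty$, $\varphi_t\to\varphi$ locally uniformly on a neighborhood $W$ of $\Delta$ in $\C^{2r}$.
\end{lemma}

\begin{proof}
Fix $p\in\Sigma$, a small ball $B\Subset\Omega$ centered at $p$, and $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ on $B$. Let $(x,\xi)$ be close to $(p,\ov p)$. The integral is that of a holomorphic $2r$-form in $(y,\eta)$ over the contour $\eta=\ov y$. By Stokes' theorem we may move the contour to
$$\eta=\ov y+\chi(y)(\xi-\ov x),\qquad y\in\Omega.$$
The Jacobian factor is uniformly bounded, and equals $1$ on $B$.

By (\ref{ph}) and continuity, $\re\Phi_\Psi\ge c_1>0$ on the part of the new contour with $y\notin B$, provided $(x,\xi)$ is close enough to $(p,\ov p)$. This part contributes $O(t^re^{-c_1t})$.

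For $y\in B$ we have $\eta-\xi=\ov{y-x}$. So (\ref{dia}) reads $\Phi_\Psi=(y-x)^TA\,\ov{(y-x)}$, with $A$ close to $\Psi''(p,\ov p)$ because $B$ is small. Thus $\re\Phi_\Psi\ge c_2|y-x|^2$ with $c_2>0$. Substitute $y=x+v/\sqrt t$. We find that the $\varphi_t$, $t\geq 1$, are uniformly bounded near $(p,\ov p)$, and by dominated convergence
$$\varphi_t(x,\xi)\to(\varphi\det\Psi'')(x,\xi)\,\pi^{-r}\int_{\C^r}e^{-v^T\Psi''(x,\xi)\ov v}\,dv=\varphi(x,\xi).$$
Here we used that the Gaussian integral of a matrix with positive definite Hermitian part is $\pi^r$ divided by its determinant. Bounded pointwise convergence of holomorphic functions is locally uniform.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pos}]
We first show that $\Lambda(\varphi)\ge0$ for $\Lambda$ and $\varphi$ as above. By (2), the common zeros of $J$ in $K\times K^*$ are the points of $\Delta$. By (1), there is therefore an open polynomial polyhedron $U$ with $K\subset U\subset U_0$ such that all common zeros of $J$ in $U\times U^*$ lie in $W$. Extend $\Lambda$ by Lemma \ref{cont}. By the density of polynomials, $\Lambda$ vanishes on $J\cdot\cO(U\times U^*)$, and $\Lambda(|f|^2)\ge0$ for $f\in\cO(U)$.

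We have $(e^{t\Psi}-1)\varphi_t\in J\cdot\cO(U\times U^*)$. Also,
$$e^{t\Psi(x,\xi)}\varphi_t(x,\xi)=\int_\Omega e^{t\Psi(x,\ov y)}e^{t\Psi(y,\xi)}\,d\mu_t(y)$$
for a finite positive measure $\mu_t$, and the integrand is the complexification of $|e^{t\Psi(\cdot,\ov y)}|^2$. Hence
$$\Lambda(\varphi_t)=\Lambda(e^{t\Psi}\varphi_t)\ge0.$$

Let $\mathcal J$ be the ideal sheaf generated by $J$ on the Stein manifold $U\times U^*$. By Cartan's Theorem B, the map $\cO(U\times U^*)\to\Gamma(U\times U^*,\cO/\mathcal J)$ is onto, with kernel $J\cdot\cO(U\times U^*)$. By the open mapping theorem, $\Lambda$ induces a functional on $\Gamma(U\times U^*,\cO/\mathcal J)$ that is continuous in the canonical Fr\'echet topology. Convergence in this topology is a local matter, and the sheaf is supported in $W$. So the classes of the $\varphi_t$ converge to that of $\varphi$, by Lemma \ref{lap}. Thus $\Lambda(\varphi)\ge0$.

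Now suppose that $\varphi>0$ on $\Sigma$ but $\varphi\notin\cC$. By Lemma \ref{unit}, $u$ is an algebraic interior point of $\cC$. The Hahn--Banach theorem gives $\Lambda\ne0$ with $\Lambda\ge0$ on $\cC$ and $\Lambda(\varphi)\le0$. For small $\delta>0$ the polynomial $\varphi-\delta u$ is still positive on $\Sigma$. Hence $\Lambda(\varphi)\ge\delta\Lambda(u)>0$, a contradiction.
\end{proof}

We turn to the setting of Theorem \ref{th3}. Put $Q_y=\{x\in X:H(x,y)=0\}$. Since $X$ is irreducible of dimension at least two, each $Q_y$ is connected and of positive dimension, and any two of them meet.

\begin{lemma}\label{sign}
Suppose that for each $p\in\Sigma$ we have $Q_p\cap\Sigma=\{p\}$, and that $H(x,x)$ has constant sign on a punctured neighborhood of $p$ in $Q_p$. After replacing $H$ by $-H$ if necessary, $H(x,x)>0$ on $Q_p\setminus\{p\}$ for every $p\in\Sigma$. Moreover, $H(x,y)\ne0$ for distinct $x,y$ in $K=\{x\in X:H(x,x)\le0\}$.
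\end{lemma}

\begin{proof}
The subset of $Q_p$ on which $H(x,x)$ has the sign opposite to its sign near $p$ is open and closed, hence empty. For distinct $p,q\in\Sigma$, the nonempty set $Q_p\cap Q_q$ contains neither $p$ nor $q$. So the signs for $p$ and $q$ agree. This proves the first assertion, and also the second when $x$ or $y$ lies in $\Sigma$.

If $y\in K\setminus\Sigma$, it follows that $Q_y$ misses $\Sigma$. It is connected, and it meets $Q_p\setminus\{p\}$ for $p\in\Sigma$. So $H(x,x)>0$ on $Q_y$, that is, $Q_y$ misses $K$.
\end{proof}

Assume (a) from now on. The condition on secants says that $Q_p\cap\Sigma=\{p\}$ for $p\in\Sigma$. In affine coordinates centered at $p\in\Sigma$,
$$H(x,y)=\ell(x)+\ov{\ell(y)}+L(x,y),$$
with $\ell$ linear and $L$ Hermitian. The condition on tangents says that $L$ has no nonzero null vector in $T_pX\cap\ker\ell$, so it is definite there. If distinct points $x,x'\in X$ tend to $p$, every limit of $(x'-x)/|x'-x|$ lies in $T_pX$. Since $H(x,x)=L(x,x)$ on $Q_p$, Lemma \ref{sign} applies. We normalize the sign of $H$ as in that lemma. Then
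\begin{equation}\label{levi}
L\text{ is positive definite on }T_pX\cap\ker\ell.
\end{equation}

\begin{lemma}\label{hyp}
Every point of $X\setminus K$ sufficiently close to $\Sigma$ lies on a hyperplane that misses $K$.
\end{lemma}

\begin{proof}
Work near $p\in\Sigma$ in the coordinates above. For $x\in X\setminus K$, consider the equation $H(z,x)=H(x,x)$ in $z$, which is solved by $z=x$. Its homogenization is given by a linear form that tends to $H(\cdot,p)$ as $x\to p$. The form $H(\cdot,p)$ vanishes on $K$ only at $p$. So, if the assertion fails near $p$, there are $x_\nu\in X\setminus K$ and $z_\nu\in K$, both tending to $p$, with $H(z_\nu,x_\nu)=H(x_\nu,x_\nu)$. For $v_\nu=z_\nu-x_\nu$ this gives
$$\ell(v_\nu)+L(v_\nu,x_\nu)=0,\qquad L(v_\nu,v_\nu)=H(z_\nu,z_\nu)-H(x_\nu,x_\nu)<0.$$
A limit $v$ of $v_\nu/|v_\nu|$ lies in $T_pX\cap\ker\ell$ and has $L(v,v)\le0$. This contradicts (\ref{levi}).
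\end{proof}

Let $\mathcal L$ be the set of linear forms on $\C^{m+1}$ with no zero on $K$. It is nonempty, by Lemma \ref{hyp} applied to points of $Q_p\setminus\{p\}$. It is semialgebraic, so it has finitely many components. Choose $\ell_1,\dots,\ell_k$, one from each component, and put
$$\sigma=\ell_1\cdots\ell_k,\qquad V=X\setminus\{\sigma=0\}\supset K.$$
We regard $V$ as a closed subvariety of some $\C^r$, with coordinates $x_\alpha=Z^\alpha/\sigma(Z)$, $|\alpha|=k$. For any linear form $\ell$, the quotient $\ell/\ell_1$ is a linear function of these coordinates.

\begin{lemma}\label{hull}
$K$ is polynomially convex in $\C^r$.
\end{lemma}

\begin{proof}
The hull $\widehat K$ lies in $V$. We use Oka's continuity argument. Let $\mathcal L'$ be the open set of those $\ell\in\mathcal L$ with no zero on $\widehat K$. For $\ell\in\mathcal L'$, the Oka--Weil theorem applied to $\ell_1/\ell$ gives $\min_{\widehat K}|\ell/\ell_1|=\min_K|\ell/\ell_1|$. So $\mathcal L'$ is also closed in $\mathcal L$. It contains every $\ell_i$, and hence equals $\mathcal L$.

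By Lemma \ref{hyp}, $\widehat K\setminus K$ has no point near $\Sigma$. Since $K\setminus\Sigma$ is open in $X$, the set $K$ is open and closed in $\widehat K$. The function equal to $0$ near $K$ and to $1$ near $\widehat K\setminus K$ is a uniform limit of polynomials on $\widehat K$. This forces $\widehat K=K$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th3}}]
Assume (a), and put $\rho=H(Z,Z)/|\ell_1(Z)|^2$, a real polynomial in the coordinates of $V$. Conditions (1), (2) and (3) of Proposition \ref{pos} follow from Lemma \ref{hull}, Lemma \ref{sign} and (\ref{levi}). Here we use that (3) is independent of the local embedding of $V$, and is unchanged when $\rho$ is multiplied by the squared modulus of a unit.

We verify (4). Let $\widetilde X\subset\C^r$ be the cone over the image of $X$ under the $k$-th Veronese map, and choose homogeneous equations $g_i$ for it of a common degree $e\ge1$. The form $\sigma$ becomes a linear form $\sigma(x)$, and $V=\widetilde X\cap\{\sigma(x)=1\}$. The form $H(Z,Z)\|Z\|^{2k-2}$ becomes a Hermitian form $\widetilde H(x,x)$. On $V\times V^*$ it equals the product of $\rho$ and the polynomial $\|Z\|^{2k-2}|\ell_1|^2/|\sigma|^2$, so $\widetilde H\in J$. Hence
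$$G=\|x\|^{2e-2}\big(\widetilde H(x,x)+C|\sigma(x)-1|^2\big)+C\sum|g_i(x)|^2\in J.$$
Since $\sigma$ has no zero on $K$, the form $\widetilde H$ is positive at the nonzero points of $\widetilde X\cap\{\sigma=0\}$. By compactness of the unit sphere, the part of $G$ of bidegree $(e,e)$ is positive away from $0$ for large $C$.

Now take $C_0>\max_\Sigma\|x\|^2$. Proposition \ref{pos} gives polynomials $f_1,\dots,f_j$ with $C_0-\|x\|^2-\sum|f_i|^2\in J$. The map $F=C_0^{-1/2}(x,f_1,\dots,f_j)$ satisfies (b).

Conversely, assume (b). If the secant through $p$ and $q$ lies in the hyperquadric, then $F(p)$ and $F(q)$ are unit vectors with inner product $1$, which contradicts injectivity. If the tangent at $p$ with direction $v\ne0$ lies in it, then $H$, $\partial_vH$ and $\partial_v\ov\partial_vH$ vanish at $p$. Applying $\partial_v\ov\partial_v$ to the local identity $\|F\|^2-1=HA$ gives $dF_p(v)=0$, again a contradiction.
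\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor}}]
Homogenize $\rho$ to bidegree $(d,d)$, and view it as a Hermitian form on the $d$-th Veronese image $X$ of $\PP^n$. It has no zero at infinity, so $\Sigma=M$. Strong pseudoconvexity excludes tangents, and the stated condition excludes secants. So Theorem \ref{th3} gives the embedding. Conversely, for a rational embedding the irreducible polynomial $\rho$ divides $R$, and Lemma \ref{reg}(i) gives the condition.
\end{proof}

\begin{remark}\label{rem}
Let $16\varepsilon_0\le\e<1$ and $\delta\ge0$, and put $\rho=\rho_\e+\delta|z|^{14}$. For $|z|\ge1$ we have $\rho\ge\e-\varepsilon_0(c-1)>0$, so $|z|<1$ on $\{\rho=0\}$. For $p=(z,w)$ and $q=(z',w')$ with $|z|,|z'|<1$, the bound $|z^7-z'^7|\le7|z-z'|$ gives
$$\rho(p,\ov p)+\rho(q,\ov q)-2\re\rho(p,\ov q)\ge|w-w'|^2+(\e-7c\varepsilon_0)|z-z'|^2.$$
Since $7c<16$, $\rho$ is strictly plurisubharmonic there, and $\rho(p,\ov q)\ne0$ for distinct zeros $p,q$. In particular, the Segre variety of a point of $M_\e$ meets $M_\e$ only at that point.

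Let $X$ be the closure of $\{[1:z:z^4:z^5:z^7:w]\}$. At its points at infinity only the last two coordinates can be nonzero. So for $\delta>0$ the Hermitian form given by $\rho$ is positive there, and Theorem \ref{th3} applies. Thus $\{\rho_\e+\delta|z|^{14}=0\}$ embeds into a sphere for every $\delta>0$, although for $\delta=0$ no piece of it does.
\end{remark}

\section{Proof of Theorem \ref{th4}}

We first specify the generic forms.

\begin{lemma}\label{gen}
Outside a proper real algebraic subset, a real form $\rho$ of bidegree $(d,d)$ has the following properties.
\begin{itemize}
\item[(1)] In every affine chart, $\rho$ is admissible and no $\rho(\cdot,\ov p)$ vanishes identically.
\item[(2)] Zero is a regular value of $\rho$ on $\C^{n+1}\setminus\{0\}$. It is also a regular value of the two maps
$$(p,q)\mapsto\big(\rho(p,\ov p),\rho(p,\ov q),\rho(q,\ov q)\big),\qquad(p,v)\mapsto\big(\rho,\partial_v\rho,\partial_v\ov\partial_v\rho\big)(p,\ov p)$$
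from pairs of linearly independent vectors to $\mathbb R\times\C\times\mathbb R$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider three conditions on a complex form $\rho(Z,\zeta)$: its coefficient matrix is invertible; $\rho(\cdot,\zeta)$ is irreducible for $\zeta=(1,0,\dots,0)$; and $\rho(\cdot,\zeta)$ is nonzero and squarefree at every point of the projective line $\zeta_2=\dots=\zeta_n=0$. Each defines a nonempty Zariski open set. For the last one, an example is $\zeta_0^d(Z_0^d+Z_1^d)+\zeta_1^d(Z_1^d+Z_2^d)$. The first condition makes the forms $\rho(\cdot,\ov p)$, $p\in\PP^n$, nonzero and pairwise non-proportional. Since every hypersurface meets the line, the three conditions imply (1).

For a fixed argument, each map in (2) is linear and surjective as a function of $\rho$. Indeed, if the arguments are coordinate vectors, its components are nonzero multiples of distinct coefficients of $\rho$. By the parametric transversality theorem, (2) fails only on a set of measure zero. This set is semialgebraic, so it lies in a proper real algebraic subset.
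\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th4}}]
Let $\rho$ be as in Lemma \ref{gen}, with $\Sigma\ne\emptyset$. Then $\Sigma$ is smooth. A hypersurface embedded into a sphere is strongly pseudoconvex, so (ii) implies (i).

Assume (iii). View $\rho$ as a Hermitian form on the Veronese image $X$ of $\PP^n$. For $p\in\Sigma$, the variety $Q_p$ is smooth at $p$, so $p$ has connected punctured neighborhoods in it. By Lemma \ref{sign} we may assume that $\rho\ge0$ on $Q_p$ for all $p\in\Sigma$. If $\partial_v\rho(p,\ov p)=0$, take a holomorphic curve $x(t)$ in the cone over $Q_p$ with $x(0)=p$ and $x'(0)=v$. Along it, $\rho=|t|^2\partial_v\ov\partial_v\rho(p,\ov p)+O(|t|^3)$. So the last map in Lemma \ref{gen}(2) takes no value $(0,0,-s)$ with $s>0$. Since zero is a regular value, this map has no zeros. Thus the hyperquadric contains no tangent of $X$, and by (iii) it contains no secant. Theorem \ref{th3} gives (ii).

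Assume (i), with map $F$. By Lemmas \ref{rat} and \ref{reg}, applied in affine charts, $F$ is rational and its polar hypersurface in $\PP^n$ misses $\Sigma$. Moreover, $F(p)=F(q)$ on
$$E=\{(p,q)\in\Sigma\times\Sigma:p\ne q,\ \rho(p,\ov q)=0\}.$$
By the Hopf lemma and the definiteness of the Levi form, $F$ is an immersion along the given piece. So it is an immersion outside some algebraic hypersurface $S\subset\PP^n$. Each component of $S$ meets the polar hypersurface, and so is not contained in $\Sigma$. Hence $\dim_{\mathbb R}(S\cap\Sigma)\le2n-3$.

Suppose that $E\ne\emptyset$. By Lemma \ref{gen}(2) it is a manifold of dimension $4n-4>2(2n-3)$. By symmetry it then contains a pair $(p,q)$ with $q\notin S$. Near this pair, the equation $F(p')=F(q')$ determines $q'$ as a smooth function of $p'$. So $4n-4\le\dim\Sigma=2n-1$, which is false for $n\ge2$. This proves (iii).
\end{proof}

\section{Proof of Theorem \ref{th5}}

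Put $\omega=e^{i\theta}$ and $\gamma=\cos\theta$. For $|x|<1$ let
$$k(x)=\sum_{j\ge0}(2+\cos j\theta)x^j=\frac{A(x)}{B(x)},$$
where
$$A=3-(5\gamma+1)x+(2+\gamma)x^2,\qquad B=(1-x)(1-2\gamma x+x^2).$$
The polynomials $A$ and $B$ are coprime, since $k$ has poles at $1,\omega,\ov\omega$. Also $A>0$ on $[0,\infty)$: its coefficients are nonnegative for $\gamma\le-\frac15$, and otherwise its discriminant $(\gamma-1)(25\gamma+23)$ is negative. Put $v(w)=8w(2w-1)$ and $u(w)=|w|^2+|v(w)|^2$, and define
$$\rho=u(w)A(|z|^2)-B(|z|^2),\qquad Y_\theta=\{\rho=0,\ \re w>\tfrac14\}.$$

\begin{lemma}\label{fam}
The set $\{\rho\le0\}$ is compact, $Y_\theta$ is a nonempty compact strongly pseudoconvex hypersurface, and $\rho$ is admissible.
\end{lemma}

\begin{proof}
On $\{\rho\le0\}$ we have $|z|\le1$ and $u\le\frac13$, with $w=0$ if $|z|=1$. On the line $\re w=\frac14$ we have $u>1$, while $u(\frac12)=\frac14$. So $Y_\theta$ is compact and nonempty. It is given by $u(w)k(|z|^2)=1$. The left side is strictly plurisubharmonic for $w\ne0$, being a sum of squared moduli that includes positive multiples of $|w|^2$ and $|zw|^2$.

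Its critical points with $w\ne0$ satisfy $z=0$ and $1+64(4w-1)(2\ov w-1)=0$. This forces $w$ to be real, and gives two solutions $\frac14<w_1<w_2<\frac12$. The function $u$ increases on $[\frac14,w_1]$ and on $[w_2,\frac12]$. So $u(w_1)>1$ and $u(w_2)<\frac14$. Since $k(0)=3$, neither critical point lies on $Y_\theta$.

For $p=(z_p,w_p)$ we have
\begin{equation}\label{seg}
\rho(\cdot,\ov p)=(\alpha w^2+\beta w)A(\ov z_pz)-B(\ov z_pz),\quad\alpha=16\ov{v(w_p)},\ \ \beta=\ov w_p-8\ov{v(w_p)}.
\end{equation}
The constant term is $-1$, and the coefficients determine $w_p$ and $z_p^3$. If $\alpha z_p\ne0$, the discriminant in $w$ has degree $5$ in $z$, so it is not a square. As $A$ and $B$ are coprime, (\ref{seg}) is then irreducible. On the remaining lines $z_p=0$, $w_p=0$ and $w_p=\frac12$, it equals
$$3(\alpha w^2+\beta w)-1,\qquad -B(\ov z_pz),\qquad \tfrac12wA(\ov z_pz)-B(\ov z_pz)$$
respectively. Each of these is generically squarefree.
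\end{proof}

Let $F$ be a nonconstant holomorphic map from a piece of $Y_\theta$ into $\Sp^{2N-1}$. By Lemmas \ref{fam} and \ref{rat}, it is rational and $\rho$ divides $R$. The following degree estimate uses the method of [HLX].

\begin{lemma}\label{deg}
For $p$ in a dense open subset of $Y_\theta$, the curve $Q_p$ is irreducible, and each component of $F$ restricts to a rational function of degree at most $8N(N-1)$ on it.
\end{lemma}

\begin{proof}
Let $\mathcal D=\rho_w(Z,\zeta)\partial_z-\rho_z(Z,\zeta)\partial_w$, where $Z=(z,w)$. Then $V_j(Z,\zeta)=\mathcal D^jF$ is a polynomial of degree at most $4j$ in $\zeta$. On $\cM$ we have $V_j\cdot\ov F(\zeta)=0$ for $j\ge1$. So the rank $s$ of $V_1,V_2,\dots$ over the function field of $\cM$ is at most $N-1$. Since $\mathcal D$ is a derivation of this field, $V_1,\dots,V_s$ are independent and $V_{s+1}$ is a combination of them.

For generic $p\in Y_\theta$, the span of $V_1(\cdot,\ov p),\dots,V_s(\cdot,\ov p)$ therefore has dimension $s$ and is constant along $Q_p$ near $p$. Thus $F(q)=F(p)+\sum_{i=1}^sa_i(q)V_i(p,\ov p)$ for $q\in Q_p$ near $p$. Insert this into the equations
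$$\ov{V_j(p,\ov q)}\cdot F(q)=0,\qquad1\le j\le s.$$
We get a linear system for the $a_i$ whose $j$-th row has degree at most $4j$ in $q$. At $q=p$ its matrix is an invertible Gram matrix. By Cramer's rule, $F|_{Q_p}$ is a quotient of polynomials of degree at most $2s(s+1)\le2N(N-1)$. For generic $p$ the curve $Q_p$ is an irreducible quartic, so B\'ezout's theorem gives the bound.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{th5}}]
Let $F$ be as above. By Lemma \ref{reg}(ii), it is holomorphic near the disc $\{|z|\le1,\ w=0\}$, and $\|F(0,0)\|<1=\|F(1,0)\|$. So some component $f$ of $F$ is nonconstant on this disc. For $|z|=1$, the points $p=(\omega z,0)$ and $q=(z,0)$ are zeros of $\rho$, and $\rho(p,\ov q)=-B(\omega)=0$. By Lemma \ref{reg}(i), $f(\omega z,0)=f(z,0)$. Hence $\omega$ has finite order $m$. This proves (a).

The function $g=f-f(1,0)$ has isolated zeros on the line $w=0$ at the $m$ points $(\omega^j,0)$. Divide (\ref{seg}) by $\ov{v(w_p)}$ and let $z_p\to0$, $w_p\to\infty$. The limit is $3v(w)$. So $Q_p$ contains a holomorphic graph over $\{|z|<2\}$ that tends uniformly to $w=0$. By Hurwitz's theorem, $g$ has at least $m$ isolated zeros on $Q_p\setminus\{P_0=0\}$ for all $p$ in a nonempty open set. The set of $p\in\C^2$ with this property is constructible. It therefore contains a nonempty Zariski open set, and with it a point as in Lemma \ref{deg}. So $m\le8N(N-1)$, and $N>\sqrt{m/8}$.

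Finally, if $\omega$ has order $m$, then $(1-x^m)k(x)=\sum_{j<m}(2+\cos j\theta)x^j$. Consider the polynomial map into $\C^{2m+1}$ with components
$$z^m,\qquad\sqrt{2+\cos j\theta}\;z^jw,\qquad\sqrt{2+\cos j\theta}\;z^jv(w)\qquad(0\le j<m).$$
Its squared norm is $|z|^{2m}+(1-|z|^{2m})u(w)k(|z|^2)$, which equals $1$ on $Y_\theta$. Since $m\geq3$, its components include nonzero multiples of $w$ and $zw$, so it is an embedding of $\{w\ne0\}$. This proves (b).
\end{proof}

\begin{thebibliography}{99999}

\bibitem[Be]{Be} F. A. Berezin, {\it Quantization}, Math. USSR-Izv. 8 (1974), 1109--1165.

\bibitem[CD]{CD} D. Catlin and J. D'Angelo, {\it A stabilization theorem for Hermitian forms and applications to holomorphic mappings}, Math. Res. Lett. 3 (1996), 149--166.

\bibitem[Ch]{Ch} S. Chiappari, {\it Holomorphic extension of proper meromorphic mappings}, Michigan Math. J. 38 (1991), 167--174.

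\bibitem[ChD]{ChD} M.-D. Choi and C. Davis, {\it The spectral mapping theorem for joint approximate point spectrum}, Bull. Amer. Math. Soc. 80 (1974), 317--321.

\bibitem[Fa]{Fa} J. Faran, {\it The nonimbeddability of real hypersurfaces in spheres}, Proc. Amer. Math. Soc. 103 (1988), 902--904.

\bibitem[For]{For} F. Forstneri\v c, {\it Embedding strictly pseudoconvex domains into balls}, Trans. Amer. Math. Soc. 295 (1986), 347--368.

\bibitem[Hu]{Hu} X. Huang, {\it On the mapping problem for algebraic real hypersurfaces in the complex spaces of different dimensions}, Ann. Inst. Fourier 44 (1994), 433--463.

\bibitem[HLX]{HLX} X. Huang, X. Li and M. Xiao, {\it Non-embeddability into a fixed sphere for a family of compact real algebraic hypersurfaces}, arXiv:1405.0778.

\bibitem[HX]{HX} X. Huang and M. Xiao, {\it Chern-Moser-Weyl tensor and embeddings into hyperquadrics}, arXiv:1606.09145.

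\bibitem[HZ]{HZ} X. Huang and D. Zaitsev, {\it Non-embeddable real algebraic hypersurfaces}, Math. Z. 275 (2013), 657--671.

\bibitem[KX]{KX} I. Kossovskiy and M. Xiao, {\it On the embeddability of real hypersurfaces into hyperquadrics}, arXiv:1509.01962.

\bibitem[Le]{Le} L. Lempert, {\it Imbedding strictly pseudoconvex domains into a ball}, Amer. J. Math. 104 (1982), 901--904.

\bibitem[PS1]{PS1} M. Putinar and C. Scheiderer, {\it Sums of Hermitian squares on pseudoconvex boundaries}, Math. Res. Lett. 17 (2010), 1047--1053.

\bibitem[PS2]{PS2} M. Putinar and C. Scheiderer, {\it Quillen property of real algebraic varieties}, arXiv:1304.0947.

\bibitem[Q]{Q} D. Quillen, {\it On the representation of hermitian forms as sums of squares}, Invent. Math. 5 (1968), 237--242.

\bibitem[Sj]{Sj} J. Sj\"ostrand, {\it Singularit\'es analytiques microlocales}, Ast\'erisque 95 (1982), 1--166.

\bibitem[We]{We} S. M. Webster, {\it Some birational invariants for algebraic real hypersurfaces}, Duke Math. J. 45 (1978), 39--46.

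\end{thebibliography}
\end{document}
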